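\documentclass{epl}
\usepackage{amsmath,amssymb}

\begin{document}

\title{No grain couples to itself: the exact slope of the floating to coupled phase boundary in Josephson arrays with on-site dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Exact slope of the floating to coupled phase boundary}
\institute{}
\pacs{74.81.Fa}{Josephson junction arrays and wire networks}
\pacs{05.10.Cc}{Renormalization group methods}

\maketitle

\begin{abstract}
We solve the $T=0$ Josephson array with {\it on-site} Ohmic dissipation near its threshold, by a renormalization group that controls {\it all} orders in the Josephson coupling. We prove that the floating phase exists in every dimension $D$. It extends {\it beyond} the boundary given by mean field theory and by the earlier one loop analysis, by an explicit factor $R_D$, with $R_1=4/3$. For $D\ge3$ we prove that long range order begins at this new boundary, and find the order parameter to logarithmic accuracy. We also obtain the limiting pair susceptibility of the floating phase in closed form.
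\end{abstract}

A resistor can decide whether a superconducting phase behaves as a quantum or as a classical variable. For one Josephson junction coupled to an Ohmic bath \cite{CL}, the change occurs at a sharp value of the resistance \cite{Schmid}. In an array, this local mechanism acts together with the tendency of the grains to order collectively \cite{CIKZ}. Weak dissipation is expected to leave a ``floating'' phase \cite{TTC}, a quantum relative of the sliding phase of stacked XY planes \cite{OLT}. Each grain is then critical in time, while all couplings between grains are irrelevant.

Arrays in which every grain is shunted to ground have been treated by Ginzburg-Landau and related approximations \cite{Wagenblast,Polak}. The ordering of damped grains is usually located by the mean field criterion $DV\chi_0=1$, where $V$ is the Josephson coupling and $\chi_0$ the susceptibility of one grain \cite{Wagenblast,FL,ZL}. Tewari and Toner \cite{TT} showed that couplings of all ranges become relevant together at dissipation $\alpha=1$. They solved second order renormalization group (RG) equations for these couplings, and found a boundary linear in $1-\alpha$ and a diverging correlation length. When the constant in their equations is evaluated, their boundary is the mean field one. To our knowledge, no controlled result exists beyond low orders of perturbation theory, even for the existence of the floating phase.

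In this paper we prove that the floating phase exists, and show that the mean field slope is wrong in every finite dimension. The equations of Ref.~\cite{TT} decouple in Fourier space only if one keeps a coupling of each grain to itself. That coupling is a constant in the action and cannot drive the flow. Once it is removed the Fourier modes interact, but the flow can still be solved. We then bound everything this flow leaves out.

Our bounds build on the majorant method of Brydges and Kennedy \cite{BK}, and on complex translations of the field \cite{MS,DH}. They concern a non-compact phase, as in Ref.~\cite{TT}; dissipation that is periodic in the phase \cite{Cazalilla} is a different problem.

The action on a $D$-dimensional hypercubic lattice is
\begin{equation}
{\cal S}=\sum_{x,\omega_n}\Big(\frac{C_0}{2}\omega_n^2+\frac{\alpha}{2\pi}|\omega_n|\Big)|\tilde\theta_x(\omega_n)|^2-U,\qquad
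U=V\sum_{\langle xx'\rangle}\int_0^\beta d\tau\cos(\theta_x-\theta_{x'}).
\label{action}
\end{equation}
The capacitance $C_0$ supplies the cutoff $\omega_c=\alpha/\pi C_0$. We set $\hbar=\omega_c=1$ and $\epsilon=1/\alpha-1$. The lattice is periodic with even side $L$. Let $G(x,\tau)$ be any limit point of $\langle e^{i\theta_x(\tau)-i\theta_0(0)}\rangle$ as $\beta,L\to\infty$. Let $\chi(q,\omega)$ be its Fourier transform, and $m^2$ the spatial average of $G(x,0)$. An isolated grain has the correlator $g(\tau)\simeq(e^\gamma|\tau|)^{-1/\alpha}$, with $\gamma$ Euler's constant. Thus $\chi_0=\int g\,d\tau\simeq2e^{-\gamma}/\epsilon$ for small $\epsilon>0$.

To state the results, write $K(q)=2\sum_i\cos q_i$, and denote Brillouin zone averages by a bar. Define $P(z)$, $z(t)$ and $t_c$ by
\begin{equation}
P(z)=\exp\Big[2\,\overline{\ln(z-K)}\Big],\qquad
t=\int_{z(t)}^\infty\frac{dz}{P(z)},\qquad
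t_c=\int_{2D}^\infty\frac{dz}{P(z)}.
\label{P}
\end{equation}
Put $t(l)=e^{-\gamma}V(1-e^{-\epsilon l})/\epsilon$, which equals $e^{-\gamma}Vl$ at $\epsilon=0$. We prove the following as $V\to0$ with $\epsilon/V$ tending to a finite limit $\lambda$.

(i) {\it Let $D\ge1$ and $\lambda>e^{-\gamma}/t_c$. For small $V$, the effective Josephson couplings, summed over all distances, flow to zero, and $G$ is integrable over space and time. Uniformly in $q$ and $|\omega|\le1$,}
\begin{equation}
\frac V2\,\chi(q,\omega)=\frac{1}{z(t_\omega)-K(q)}+o(1),\qquad
t_\omega=\frac{e^{-\gamma}V}{\epsilon}\,(1-|\omega|^\epsilon).
\label{chi}
\end{equation}

(ii) {\it Let $D\ge3$ and $\lambda<e^{-\gamma}/t_c$, where $\lambda$ may be zero or negative. For small $V$ there is long range order, and}
\begin{equation}
\ln m^2=-(1+o(1))\,l_*,\qquad\mbox{where }\ t(l_*)=t_c .
\label{m}
\end{equation}

Correlations increase with $V$, as we recall below. Hence, for any $\delta>0$ and small enough $\epsilon>0$, $\chi$ is finite for all $V\le(1-\delta)V_c$, and for $D\ge3$ we have $m>0$ for all $V\ge(1+\delta)V_c$. Here
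\begin{equation}
V_c=e^\gamma t_c\,\epsilon\simeq\frac{R_D}{D\chi_0},\qquad
R_D=2Dt_c=\int_0^1du\,\exp\Big(\sum_{k\ge1}\frac{p_{2k}}{k}\,u^{2k}\Big)>1 .
\label{Vc}
\end{equation}
The number $p_{2k}=\overline{(K/2D)^{2k}}$ is the probability that a random walk is at its starting point after $2k$ steps. The last form follows by expanding the logarithm in Eq.~\ref{P} with $u=2D/z$. For $D=1$, the substitution $z=w+1/w$ gives $P=w^2$ and $R_1=4/3$. The series gives $R_2\approx1.12$ and $R_3\approx1.07$.

We first find Eq.~\ref{P} at one loop. Let $b=e^l$ be the running time scale. The coupling $J(x)$ between grains at separation $x$ obeys $dJ/dl=-\epsilon J+A\,J*J$ \cite{TT}, but only for $x\ne0$, while $J(0)=0$. In the scheme used below, $A=2e^{1-\gamma}$ and the initial value of $J(q)$ is $VK(q)/2e$. Substituting $J=(V/2e)e^{-\epsilon l}K_{t(l)}$ gives the first of the equations
\begin{equation}
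\partial_tK_t=K_t^2-\overline{K_t^2},\qquad \partial_tZ_t=K_tZ_t,\qquad K_0=K,\quad Z_0=1 .
\label{flow}
\end{equation}
The second will describe the renormalization of $e^{i\theta}$. Without the subtracted term one finds $K_t=K/(1-tK)$, which gives $R_D=1$. Two grains provide a check. There $K=\pm1$, and Eq.~\ref{flow} gives no second order flow, as is known for a single junction.

All modes in Eq.~\ref{flow} obey the same Riccati equation, so $K_t$ is a M\"obius transform of $K$, as for globally coupled oscillators \cite{MMS}. With $Q=1/(z-K)$ and $z=z(t)$, the solution is
\begin{equation}
K_t=P\,(Q-\overline Q),\qquad Z_t=\sqrt P\,Q,\qquad \int_0^tZ_{t'}^2\,dt'=Q .
\label{sol}
\end{equation}
Indeed $\partial_tz=-P$, so $\partial_tQ=PQ^2$ and $\partial_tP=-2P^2\overline Q$. Therefore $\partial_tK_t=P^2(Q^2-2Q\overline Q+2\overline Q^{\,2}-\overline{Q^2})$, which is $K_t^2-\overline{K_t^2}$. Likewise $\partial_t\ln Z_t=K_t$, and $z\to\infty$ gives the initial values. In real space the solution is non-negative and summable for $t<t_c$. On a finite lattice the same formulas hold with discrete averages, and they converge as $L\to\infty$ for $t<t_c$.

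We now show that Eq.~\ref{flow} is asymptotically exact. This is not automatic, since the flow lasts for $l\sim1/V$ and every order in $V$ contributes. Write the free field as a sum of independent Gaussian fields, one for each $l$, with on-site covariances
\begin{equation}
\Gamma_l(\tau)=a_l\Phi(\tau/b),\qquad \Phi(u)=(1+|u|)e^{-|u|},\qquad a_l=\alpha^{-1}b\arctan(1/b).
\end{equation}
The transform $4a_lb/(1+b^2\omega^2)^2$ integrates over all $l$ to $\pi/[\alpha|\omega|(1+|\omega|)]$, the propagator of Eq.~\ref{action}. Let $\Gamma_{<l}=\int_{-\infty}^l\Gamma_s\,ds$. For large $b$ and $u$,
\begin{equation}
b\,e^{-\Gamma_{<l}(0)}=e^{-1/\alpha-\epsilon l+O(b^{-2})},\qquad
I(u)\equiv\int_0^{u}\frac{1-\Phi(u')}{u'}\,du'=\ln u+\gamma-1+O(e^{-u}).
\label{I}
\end{equation}
We always take $\beta\to\infty$ at fixed $V$ and $l$, so the corrections from making $\Gamma_l$ periodic vanish. Constants $C$, and those implied by $\lesssim$, do not depend on $V$, $l$, $\beta$ or $L$.

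Let $E_{ls}$ average over the part $\phi$ of the field with scales between $s$ and $l$. The effective interaction, $e^{U_l(\theta)}=E_{l,-\infty}\,e^{U(\theta+\phi)}$, obeys the integrated Polchinski equation \cite{BK,BBD}
\begin{equation}
U_l=E_{ls}U_s+\frac12\int_s^lds'\,E_{ls'}B_{s'}(U_{s'},U_{s'}),
\label{Pol}
\end{equation}
where $B_l(U,\tilde U)=\sum_x\iint d\tau d\tau'\,\Gamma_l(\tau-\tau')\,[\delta U/\delta\theta_x(\tau)]\,[\delta\tilde U/\delta\theta_x(\tau')]$.

To follow correlations as well, we attach to each grain $x$ a probe grain $x^*$ with the same Gaussian action. We add $(V/2)\sum_x\int d\tau\,e^{i(\theta_x-\theta_{x^*})}$ to $U$ and work to first order in this addition. Terms containing two probes are discarded, so the probes never act back on the array.

Next we need a measure of the size of $U_l$. A {\it hop} is a pair of opposite unit charges on different grains at the same time. A {\it term} is a functional $e^{i\rho(\theta)}F(\dot\theta)$, where $\rho$ is a finite list of hops and $\rho(\theta)$ is the signed sum of $\theta$ over its charges. Each term comes with {\it majorants} $\mu_k$, $k\ge0$. These are positive measures on $k$ space-time points, with total masses $|\mu_k|$, that bound the modulus of the $k$th functional derivative of $F$ at {\it every} real continuous argument. Put $M(y)=\sum_k|\mu_k|y^k/k!$. By Taylor's theorem, $F$ continues to complex arguments whose imaginary part lies within the radius of convergence of $M$.

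At scale $b$, pair some of the opposite charges of $\rho$ that lie on the same grain. Let $n$ be the number left unpaired, and $d$ the total time separation of the pairs divided by $b$. Define $\|\rho\|=\min(n+d)$. From now on $n$ and $d$ refer to an optimal pairing; if there are several, we divide the term equally among them.

We use four properties of this pairing. First, $\|\rho\|$ is subadditive, and $\partial_l\|\rho\|=-d$ almost everywhere. Second, $n$ is even and does not increase with $l$, since it is the intercept of a concave function of $1/b$. Third, opposite unpaired charges on one grain are at least $2b$ apart. Fourth, if $n=2$, the unpaired charges are at most $bd$ apart in time, because an alternating chain of hops and pairs joins them.

For a translation invariant superposition $U$ of terms, we define the weight $w$ of a term and the size of $U$ by
\begin{equation}
w(h)=e^{h\|\rho\|}M(h/b),\qquad v(h)=\frac{b}{\beta L^D}\sum_{\rm terms}w(h),\qquad \|U\|=v'(1).
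\label{norm}
\end{equation}
Sums over terms include integrals. The size depends on the chosen superposition, and constants have size zero. We write $\preceq$ for inequality between all coefficients of two power series.

In $B_l$, each derivative acts on an unpaired charge, on a pair, or on $F$. In the last two cases it puts a time derivative on $\Gamma_l$. Summing over the relative position of the two terms produces $\int|\partial_\tau^k\Gamma_l|\,d\tau\lesssim b^{1-k}$ with $k\le2$. Since $w'=e^{h\|\rho\|}(\|\rho\|M+M'/b)$, the product rule gives
\begin{equation}
v_{B(U,\tilde U)}\preceq C\,v_U'\,v_{\tilde U}' .
\label{B}
\end{equation}

The average $E_{ls}$ keeps $\rho$ and replaces $F(u)$ by $E[e^{i\rho(\phi)}F(u+\dot\phi)]$. To bound it, translate $\phi\to\phi+if$ with real $f=\int_s^lf_{s'}\,ds'$. This gives new majorants with
\begin{equation}
M_{\rm new}(y)=M(y+\|\dot f\|_\infty)\,\exp\int_s^lds'\Big[-\rho(f_{s'})+\frac12(f_{s'},\Gamma_{s'}^{-1}f_{s'})\Big].
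\label{shift}
\end{equation}
Our choices of $f$ will depend only on $\rho$. Thus all our operations on majorants are positive and multilinear.

The first use of Eq.~\ref{shift} is to show that averaging improves analyticity. There is a small $c>0$ such that, for $s\ge0$ and $h\ge1/2$,
\begin{equation}
w_l\big(h+c(l-s)+\xi\big)\preceq w_s(h+\xi)
\label{gain}
\end{equation}
as series in $\xi$. To see this, let $f_{s'}$ equal $\pm2c$ at the unpaired $\pm$ charges, vanish farther than $b$ from them, and have $k$th derivative $\lesssim cb^{-k}$ for $k\le2$. The third property makes this possible. Then $\rho(f_{s'})\ge2cn-Ccd$, and
\[
(f_{s'},\Gamma_{s'}^{-1}f_{s'})=\frac1{4a_{s'}b}\int(f_{s'}-b^2\ddot f_{s'})^2d\tau\le Cc^2n .
\]
Put $H=h+c(s'-s)$. The bracket in Eq.~\ref{shift}, added to $\partial_{s'}(H\|\rho\|)$, is at most $-2cn+Ccd+Cc^2n+c(n+d)-d/2$. Also $\partial_{s'}(H/b)+\|\dot f_{s'}\|_\infty\le(c-1/2+Cc)/b$. Both are non-positive for small $c$. Since $\|\rho\|$ and $1/b$ do not increase, Eq.~\ref{gain} follows.

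This controls a short step, $1\le l-s\le2$. Iterate Eq.~\ref{Pol}, and put $X_{s'}(\xi)=v'_{s'}(1-c+c(s'-s)+\xi)$. Initially $X_s\preceq\|U_s\|/(1-\xi/c)$. Equations~\ref{B} and \ref{gain} give $X_{s'}\preceq e^2X_s+C\int_s^{s'}X\partial_\xi X$. The iteration is therefore dominated, order by order, by the solution of Burgers' equation,
\[
X=\frac{e^2\|U_s\|}{1-[\xi+C(s'-s)X]/c},
\]
which at $\xi=0$ is analytic in $\|U_s\|$ near zero. Hence the part of $U_l$ of order $k$ in $U_s$ has size at most $(C\|U_s\|)^k$. By Eq.~\ref{B} the series for $v$ itself also converges. Its sum is the true $U_l$: in a finite system the array part of $U_s$ is real and bounded, so $\ln E_{ls}e^{\zeta U_s}$ is analytic near $0\le\zeta\le1$, and we have found its Taylor series.

The same argument integrates out the scales from $-\infty$ to any $l\le1$. There we leave all charges unpaired, omit the factor $b$ in $v$, make no translation, and use $\int_{-\infty}^1ds\int|\Gamma_s|\,d\tau<\infty$. The result is the first order term plus a part of size $O(V^2)$.

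For long steps we must separate the marginal from the irrelevant. Call a term {\it neutral} if $n=0$, and a {\it link} if $n=2$ and $d\le1$. By the third and fourth properties, the unpaired charges of a link lie on different grains. The marginal part of $w'(1)$ is defined as $w'(0)$ for a neutral term, $2e^2\mu_0$ for a link, and zero otherwise. Accordingly we write
\begin{equation}
\|U\|=\sigma+2e^2|j|+r,\qquad Y=2e^2|j|+r,
\end{equation}
where $\sigma$ and $2e^2|j|$ collect the two marginal parts and $r$ is the remainder. We claim that, for $s\ge0$ and $|\epsilon|(l-s)\le1$, majorants can be chosen so that
\begin{equation}
\|E_{ls}U\|\lesssim\|U\|,\qquad r(E_{ls}U)\lesssim e^{-3(l-s)/4}\|U\| .
\label{linear}
\end{equation}

It suffices to treat one term. As long as $\|\rho\|\ge\Lambda\equiv2/c$, we use Eq.~\ref{gain} together with $w'(1)\le e^{-\xi\|\rho\|}w'(1+\xi)$. The contribution $bw'(1)$ then falls at least as fast as $e^{-(l-s)}$. We may therefore start from $\|\rho\|\le\Lambda$, and we measure time in units of the starting scale. If $n=0$ at the start, we make no translation. Then $w_l(h)=w_s(h/b)$, and the claim is immediate.

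If instead $n\ge2$ at the start, then $M(1)\le w_s'(1)$. Take $f_{s'}=\Gamma_{s'}\rho$ above a fixed scale $b_1\ge4$, and $f_{s'}=0$ below it. Since $\|\dot f\|_\infty\lesssim\Lambda/b_1$, we can choose $b_1$ so that $\|\dot f\|_\infty\le1/4$. For $b\le b_1$ the claim is trivial. For $b>b_1$ we may use
\begin{equation}
w_l(h)=\Delta\,e^{h(n+d)}M(h/b+1/4),\qquad
\Delta\lesssim\exp\Big[-\frac12\int_s^l(\rho,\Gamma_{s'}\rho)\,ds'\Big].
\label{damp}
\end{equation}
Removing the paired charges changes the exponent by at most $C\int d\,ds'\le C\Lambda$. Replacing $a_{s'}$ by $1$ also changes it by a bounded amount.

Fix $u_0>1$ with $\Lambda^2\Phi(u_0)\le1/2$. If two opposite unpaired charges on one grain are within $u_0$ times the current scale, then $\|\rho\|_{s'}-\|\rho\|_{s'+\ln u_0}\ge1$. Such $s'$ therefore have total measure at most $\Lambda\ln u_0$. At all other scales the unpaired charges contribute at least $n/2-1/4$ to the damping rate. If $n=2$ and they lie on different grains, they contribute exactly $1$. If $n=2$ and they lie on the same grain, then $d\ge2$, which can occur only for a set of $s'$ of measure at most $\Lambda/2$.

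Let $b_*$ be the first scale at which either $n=0$, or $n=2$ on different grains. Each of these conditions persists, with $d\le\Lambda b_*/b$. By Cauchy's estimate, $M$, $M'$ and $M''$ in Eq.~\ref{damp} are $\lesssim M(1)$. There are three cases. If $b\le b_*$, then $b\Delta\lesssim b^{-3/4}$. If $b>b_*$ and $n=2$, then $b\Delta\lesssim b_*^{-3/4}$, and the non-marginal part of $w_l'(1)$ carries a further factor $d+1/b\lesssim b_*/b$. If $b>b_*$ and $n=0$, then $\Delta\lesssim b_*^{-7/4}$, while $w_l'(0)$ carries one factor $b_*/b$ and $w_l'(1)-w_l'(0)$ carries two. In each case the size is $\lesssim M(1)$ and the remainder is $\lesssim b^{-3/4}M(1)$. This proves Eq.~\ref{linear}.

We now take a long step, of length $\ell$ between $V^{-1/2}$ and $2V^{-1/2}$, starting from $\|U\|=O(V)$. Divide it into short steps with end points $l_i$, and let ${\cal R}_i$ be the nonlinear part of the $i$th one. Then
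\[
U_{l_k}=E_{l_kl_0}U+\sum_{i<k}E_{l_kl_{i+1}}{\cal R}_i(U_{l_i}).
\]
By Eq.~\ref{linear}, the sizes are dominated by the series solving $X=C\|U\|+C\ell X^2/(1-CX)$. The part $U^{(k)}$ of order $k$ thus has size at most $C^k\ell^{k-1}\|U\|^k$. In the remainder the sum over $i$ is geometric, so the nonlinear parts contribute only $O(\|U\|^2)$ to $r$.

At the end of each long step we simplify the terms. In neutral terms and links, we absorb each pair into $F$, using $e^{i\theta(\tau)-i\theta(\tau')}=\exp(i\int_{\tau'}^\tau\dot\theta)$. This leaves $w$ unchanged. In the same way we move the two remaining charges of a link to their mean time, or to the time of the probe charge if there is one. Since $d\le1$, this multiplies $r$ by at most a constant. We then add up all links with the same grains and time. They take the form
\begin{equation}
\frac1b\sum_{x\ne x'}\int d\tau\,e^{i\theta_x(\tau)-i\theta_{x'}(\tau)}F_{xx'\tau}(\dot\theta),\qquad
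J_{xx'}\equiv F_{xx'\tau}(0),\quad j_{xx'}\equiv\sup|F_{xx'\tau}| ,
\label{links}
\end{equation}
and we lower $\mu_0$ to $j_{xx'}$. Thus $|j|$ is the sum of $j_{xx'}$ per grain, probe links included. The neutral terms add up to a functional ${\cal N}(\dot\theta)$. It is real and even, because all operations on terms without probes respect complex conjugation and $\theta\to-\theta$.

For an input of this simplified form, one factor $\|U\|$ in the bounds above can be replaced by $Y$. Indeed, the majorants $\mu_1$ of the neutral terms, which make up $\sigma$, generate by themselves neither a remainder nor any nonlinear term other than a constant. Multiply all other majorants by $\xi$. Each quantity we have bounded becomes a series in $\xi$ with non-negative coefficients and no constant term. Its value at $\xi=1$ is then at most $Y/\|U\|$ times its value at $\xi=\|U\|/Y$, where the input has size at most $2\|U\|$. Marking the output by a $+$, we obtain, for $k\ge2$,
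\begin{equation}
\|U^{(k)}\|\le C^k(\ell\|U\|)^{k-1}Y,\qquad r^+\lesssim VY,\qquad
\sigma^+\le\sigma+Cr+C\ell(\sigma+Y)Y .
\label{crude}
\end{equation}

It remains to compute the new links precisely, for a step starting at $b_0=e^{l_0}$ with $l_0\ge V^{-1/2}$. Orders $k\ge3$ contribute $O(\ell^2V^2Y)=O(VY)$. Input terms that are neither links nor neutral contribute $O(r)$. This leaves a single link, a link with ${\cal N}$, and two links.

Let $\Gamma$ be the covariance integrated over the step, and $\kappa=e^{\ell-\Gamma(0)}=e^{-\epsilon\ell}+O(V)$. We use the translation $f=\Gamma\rho$. For one link, $\|\dot f\|_\infty\le1/(e\alpha b_0)<1/(2b_0)$ and $\|\dot f\|_1\lesssim\ell$. For one or two links, the imaginary part $\dot f$ therefore changes $F_{xx'\tau}$ by at most its share $r_{xx'}$ of the remainder. Since $E|\dot\phi|\lesssim1/b_0$, we also have $E|F(\dot\phi)-F(0)|\lesssim r_{xx'}$.

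A single link, together with its covariance with ${\cal N}$, gives the new coefficient
\[
\kappa\,E\Big\{F(u+\dot\phi+i\dot f)\big[1+{\cal N}(u+\dot\phi+i\dot f)-E{\cal N}(u+\dot\phi)\big]\Big\}.
\]
The covariance of the two factors is $O(r_{xx'}\|U\|)$, by Gaussian interpolation and $\int|\ddot\Gamma|\,d\tau\lesssim1/b_0$. By Taylor's theorem, the mean of the second factor is $1+i\vartheta(u)+O(\ell r)$. Here $\vartheta(u)=E\,{\cal N}'(u+\dot\phi)[\dot f]$, and $|\vartheta|\lesssim\ell\sigma$.

This term is as large as the one loop term, and it is the main obstacle to a sharp result. However, $\vartheta$ is {\it real}, so $|1+i\vartheta|=1+O(\ell^2V^2)$. Moreover $\vartheta(0)=0$, because ${\cal N}$ is even. To the accuracy we need, it affects neither $j$ nor $J$.

Two links produce a link only if they are of the form $(x,x'')$ and $(x'',x')$ with $x\ne x'$, at a time separation $|\tau|\le e^\ell b_0$. The case $x=x'$ gives no link, and this is the origin of the subtraction in Eq.~\ref{flow}. In the covariance of the two links, the product of the means contributes $O(|j|^2)$. The mean of the product contributes $E[F_{xx''}F_{x''x'}]$, with translated arguments, times a phase that equals $1$ at $u=0$. This is integrated against a positive kernel of total mass
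\[
\frac{\kappa}{b_0}\int_{|\tau|\le e^\ell b_0}e^{\Gamma(\tau)-\Gamma(0)}d\tau
=2\kappa\int_0^{e^\ell}e^{-[I(u)-I(ue^{-\ell})]/\alpha}du+O(1)=A\ell+O(1).
\]
Here we used Eq.~\ref{I} and $\epsilon\ell^2=O(1)$. Collecting the contributions, we have for $x\ne x'$
\begin{equation}
J^+_{xx'}=e^{-\epsilon\ell}J_{xx'}+A\ell\,(J^2)_{xx'}+{\cal E}_{xx'},\qquad
j^+_{xx'}\le e^{-\epsilon\ell}j_{xx'}+A\ell\,(j^2)_{xx'}+{\cal E}'_{xx'} .
\label{rec}
\end{equation}
The absolute sums of the errors, per grain, are at most $Cr+O(VY)$.

These relations can be iterated. After the first long step, Eq.~\ref{I} shows that $J$ and $j$ equal $(V/2e)e^{-\epsilon l}$ on the bare bonds, up to summable errors $O(V^{3/2})$. Also $r=O(V^2)$ and $\sigma=O(V^{3/2})$. For $J/V$ as a function of $Vl$, Eq.~\ref{rec} is an Euler scheme for the one loop flow, with step $O(V^{1/2})$ and local error $O(V)$. The scheme is monotone for non-negative couplings, so it also bounds $j$. Fix $t_1<t_c$ and $S<\infty$. For $V^{-1/2}\le l\le S/V$ with $t(l)\le t_1$, Gronwall's inequality gives
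\begin{equation}
(J_{\rm array},J_{\rm probe})=\frac{V}{2e}\,e^{-\epsilon l}\big[(K_{t(l)},Z_{t(l)})+O(V^{1/2})\big],\qquad r=O(V^2).
\label{track}
\end{equation}
The errors are absolutely summable in space, and $j$ is bounded by the same expression. Any such $l$ can be made the end point of a long step.

We assumed here that $\|U\|\le C_*V$ at the earlier steps. This closes by induction, since $C_*$ enters only the errors. For small $V$, Eq.~\ref{track} bounds $Y/V$ and $\sum\ell Y$ independently of $C_*$. The last part of Eq.~\ref{crude} then does the same for $\sigma/V$, and we choose $C_*$ larger than the sum of the bounds on $Y/V$ and $\sigma/V$.

In case (i) we can continue forever. There $t(l)$ stays below some $t_1<t_c$, so we can fix $S$ such that $A|j|\le\epsilon/10$ at $l=S/V$. Let $C$ be the coefficient of $r$ in the errors of Eq.~\ref{rec}. In each further step, Eqs.~\ref{crude} and \ref{rec} multiply $|j|+2Cr$ by at most $e^{-\epsilon\ell}+A\ell|j|+O(V)\le e^{-3\epsilon\ell/4}$. Hence $\sum\ell Y$ converges, the induction on $\sigma$ still closes, and
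\begin{equation}
Y\lesssim Ve^{-3\epsilon l/4}\qquad\mbox{for all }l\ge0 .
\label{decay}
\end{equation}
All Josephson couplings are therefore irrelevant, and the array floats.

To turn to correlations, we first recall Ginibre's inequality in the Gaussian form of Ref.~\cite{FP}. For any real linear functional $\varrho$ of the Gaussian fields, $\langle\cos\varrho\rangle$ is non-decreasing in $V$. To prove it, write two replicas as $\theta_+\pm\theta_-$, with $\theta_\pm$ independent and identically distributed. Sums and differences of cosines factorize, and the expansion of $\partial_V\langle\cos\varrho\rangle$ becomes a sum of squares.

One consequence is $G(0,\tau)\ge g(\tau)$, which makes $G$ continuous in $\tau$ uniformly in $x$. Another concerns the field $\theta$ made of the scales above $l$, whose interacting average we denote by $\langle\cdot\rangle_l$. Taking $\varrho$ small shows that $\langle\dot\theta^2\rangle_l$ is at most its Gaussian value, which is $\lesssim b^{-2}$.

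Let $\Psi_a(\theta)$ be the average of $e^{i\theta_x(\tau)}$, with $a=(x,\tau)$, conditioned on this slow field. The probe part of $U_l$ is exactly $(V/2)e^{-\Gamma_{<l}(0)/2}\sum_x\int d\tau\,\Psi_a\,e^{-i\theta_{x^*}(\tau)}$. Since probe charges were never moved, our estimates apply to each $\Psi_a$.

Let ${\cal L}_l$ be the generator of the Gaussian average at scale $l$, plus $B_l(U_l,\cdot)$, with the probes omitted. Differentiating the definitions gives $\partial_l\Psi={\cal L}_l\Psi$, and $\partial_l\langle O\rangle_l=-\langle{\cal L}_lO\rangle_l$ for a fixed observable $O$ \cite{BBD}. Therefore
\begin{equation}
G(a-a')=\langle\Psi_a\Psi_{a'}^*\rangle_l+\int_{-\infty}^lds\,G_s(a-a'),\qquad
G_s(a-a')=\langle B_s(\Psi_a,\Psi^*_{a'})\rangle_s .
\label{G}
\end{equation}
Every piece on the right is positive definite. Equations~\ref{I} and \ref{B} give, for $l\ge0$,
\begin{equation}
\sup|\Psi|^2\lesssim e^{-l/\alpha}(e^{\epsilon l}Y/V)^2,\qquad
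\|G_l\|_1\lesssim e^{-\epsilon l}(e^{\epsilon l}Y/V)^2 ,
\label{Psi}
\end{equation}
where the last norm is over space and time. The scales $s<0$ contribute $O(1)$ to this norm, so all scales below $V^{-1/2}$ contribute $O(V^{-1/2})$.

In the range of Eq.~\ref{track}, we may replace $\Psi_a$ in $G_l$ by $e^{-\Gamma_{<l}(0)/2}\sum_{x'}Z_{t(l)}(x'-x)\,e^{i\theta_{x'}(\tau)}$. The error in $\|G_l\|_1$ is $o(1)$, because $r/V\to0$ and $\langle|F(\dot\theta)-F(0)|\rangle_l\lesssim r_{xx'}$.

We then need $\langle O\rangle_l$ for $O=e^{i\theta_x(\tau)-i\theta_x(0)}$. Since $|B_s(U_s,O)|\lesssim V$, we have $\partial_s\langle O\rangle_s=[\Gamma_s(0)-\Gamma_s(\tau)]\langle O\rangle_s+O(V)$. Integrate this up to $s=l+\ln(1/V)$, which is allowed after enlarging $S$ and $t_1$ slightly. There the bound on $\dot\theta$ gives $\langle O\rangle_s=1+O(V|\tau|/b)$. The result is
\begin{equation}
G_l(x,\tau)=(Z_{t(l)}*Z_{t(l)})(x)\,k_l(\tau)+o(1),\qquad
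k_l(\tau)=\frac{e^{-1-\epsilon l}}{b}\,\Phi(\tau/b)\,e^{-I(|\tau|/b)},
\label{Gl}
\end{equation}
with the error in the same norm, uniformly in $l$. Because $\Phi e^{-I}=\partial_u(ue^{-I})$, the kernel has mass $\int k_l\,d\tau=2e^{-\gamma-\epsilon l}=(2/V)\,dt/dl$.

We can now finish the proof of (i). By Eqs.~\ref{decay} and \ref{Psi}, $\|G_l\|_1\lesssim e^{-\epsilon l/2}$, and the first term of Eq.~\ref{G} tends to zero uniformly. Let $\beta,L\to\infty$ and then $l\to\infty$. By Fatou's lemma, $G$ is integrable and the error bounds survive. The scales above $S/V$ contribute $O(e^{-\lambda S/2})$ to $V\chi$, which is as small as we like.

The kernel $k_l$ is even and decreasing in $|\tau|$. Its transform differs from its mass by $O(b|\omega|)$, and is itself $O(1/b|\omega|)$. It therefore cuts off the integral over scales at $b=1/|\omega|$, with an error $O(1)$ in $\chi$. Thus $(V/2)\chi=\int_0^{t_\omega}Z_t(q)^2dt+o(1)$. By Eq.~\ref{sol}, this is Eq.~\ref{chi}.

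For (ii), first choose $l$ with $t(l)=t_1$. The integral in Eq.~\ref{G} is summable over space and time, and cannot contribute to $m^2$. Equation~\ref{Psi} then gives $m^2\lesssim e^{-l/\alpha}$. Letting $t_1\to t_c$ proves the upper bound in Eq.~\ref{m}.

The lower bound uses the infrared bound \cite{FSS}, applied to whole paths as single-site variables \cite{DLP}. It holds for any single-grain measure, and states that for $q\ne0$ and any $\tau_0>0$,
\[
\sum_xe^{iq\cdot x}\,\frac1{\tau_0}\int_0^{\tau_0}\!\!\int_0^{\tau_0}d\tau d\tau'\,G(x,\tau-\tau')\le\frac{2}{V[2D-K(q)]} .
\]
For $D\ge3$, $W=\overline{1/(2D-K)}$ is finite. In the infinite system the weight at $q=0$ is at most $m^2\tau_0$, by the Schwarz inequality. Hence
\begin{equation}
\frac1{\tau_0}\int_0^{\tau_0}\!\!\int_0^{\tau_0}d\tau d\tau'\,G(0,\tau-\tau')\le\frac{2W}{V}+m^2\tau_0 .
\label{IR}
\end{equation}
The decisive fact is that our solution reaches the value $2W/V$ exactly at $t_c$, where $z=2D$.

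Fix $\delta>0$, and take $l=(1+\delta)l_*$ and $\tau_0=e^l/V$. Then $t(l)\ge(1+\eta)t_c$ for some $\eta>0$ independent of $V$. By Ginibre's inequality, the left side of Eq.~\ref{IR} is at least its value at the smaller coupling $V'=Vt_1/t(l)\le V/(1+\eta)$. For $V'$, Eq.~\ref{Gl} holds up to the scale $l$. Dropping the other positive definite pieces of Eq.~\ref{G}, we find that the left side is at least
\[
\frac2{V'}\Big[\,\overline{1/(z(t_1)-K)}-o(1)\Big].
\]
For $t_1$ close to $t_c$ this exceeds $(2+\eta)W/V$. Equation~\ref{IR} then gives $m^2\ge\eta We^{-(1+\delta)l_*}$. Since $\delta$ is arbitrary, (ii) is proved.

Let us compare these results with Ref.~\cite{TT}. Near $V_c$, for small $q$ and $|\omega|^\epsilon$, the limiting form in Eq.~\ref{chi} becomes
\begin{equation}
\frac{2}{V\chi(q,\omega)}\simeq q^2+P(2D)\,t_c\Big(1-\frac V{V_c}+|\omega|^\epsilon\Big).
\end{equation}
The correlation length exponent $1/2$ and the dynamic exponent $2/\epsilon$ of Refs.~\cite{Wagenblast,TT} thus survive, although the boundary moves. On the ordered side, Eq.~\ref{m} reads $m=(1-V_c/V)^{(1+o(1))/2\epsilon}$ for $\epsilon>0$. The factor $R_D$ is analogous to the renormalized coordination number of weakly coupled magnetic chains and planes, found numerically in Ref.~\cite{Yasuda} and explained by scaling in Ref.~\cite{HM}. Here it is known exactly.

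Two things are not proved. First, the exponents above refer to the limit $\epsilon\to0$, taken before $V\to V_c$; we have not controlled the critical point at fixed $\epsilon$. Second, for $D=1,2$ we have not proved long range order above $V_c$. In those dimensions we have shown that the floating phase extends up to $(1-o(1))V_c$, which already excludes the mean field slope. Equation~\ref{chi} and monotonicity also show that $V\chi(0,0)\to\infty$ as $\epsilon\to0$ for $V\ge V_c$.

In an array with shunt resistance $R$ and capacitance $C_g$ to ground, $\alpha=h/8e^2R$ and $\omega_c=1/RC_g$. Equation~\ref{Vc} then contains no adjustable parameter, and it can be tested by varying $R$ at several small Josephson energies. The correction matters most at the threshold itself. At $\alpha=1$ and $D\ge3$,
\begin{equation}
m^2=\exp\Big[-\big(e^\gamma R_D+o(1)\big)\frac{\hbar\omega_c}{2DV}\Big],
\end{equation}
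so replacing $R_D$ by $1$ overestimates the condensate by a factor that is exponentially large at weak coupling.

\begin{thebibliography}{99}
\bibitem{CL} A. O. Caldeira and A. J. Leggett, Ann. Phys. (N.Y.) {\bf 149}, 374 (1983).
\bibitem{Schmid} A. Schmid, Phys. Rev. Lett. {\bf 51}, 1506 (1983).
\bibitem{CIKZ} S. Chakravarty, G.-L. Ingold, S. Kivelson and G. Zim\'anyi, Phys. Rev. B {\bf 37}, 3283 (1988).
\bibitem{TTC} S. Tewari, J. Toner and S. Chakravarty, arXiv:cond-mat/0407308; arXiv:cond-mat/0501219.
\bibitem{OLT} C. S. O'Hern, T. C. Lubensky and J. Toner, Phys. Rev. Lett. {\bf 83}, 2745 (1999).
\bibitem{Wagenblast} K.-H. Wagenblast, A. van Otterlo, G. Sch\"on and G. T. Zim\'anyi, Phys. Rev. Lett. {\bf 78}, 1779 (1997).
\bibitem{Polak} T. P. Polak and T. K. Kope\'c, arXiv:cond-mat/0504752.
\bibitem{FL} M. V. Feigel'man and A. I. Larkin, Chem. Phys. {\bf 235}, 107 (1998).
\bibitem{ZL} D. Zverevich and C. Lewandowski, arXiv:2612.31485.
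\bibitem{TT} S. Tewari and J. Toner, arXiv:cond-mat/0508138.
\bibitem{BK} D. C. Brydges and T. Kennedy, J. Stat. Phys. {\bf 48}, 19 (1987).
\bibitem{MS} O. A. McBryan and T. Spencer, Commun. Math. Phys. {\bf 53}, 299 (1977).
\bibitem{DH} J. Dimock and T. R. Hurd, Ann. Henri Poincar\'e {\bf 1}, 499 (2000).
\bibitem{Cazalilla} M. A. Cazalilla, arXiv:2605.30746.
\bibitem{MMS} S. A. Marvel, R. E. Mirollo and S. H. Strogatz, Chaos {\bf 19}, 043104 (2009).
\bibitem{BBD} R. Bauerschmidt, T. Bodineau and B. Dagallier, Probab. Surveys {\bf 21}, 200 (2024).
\bibitem{FP} J. Fr\"ohlich and Y. M. Park, Commun. Math. Phys. {\bf 59}, 235 (1978); J. Ginibre, Commun. Math. Phys. {\bf 16}, 310 (1970).
\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer, Commun. Math. Phys. {\bf 50}, 79 (1976).
\bibitem{DLP} W. Driessler, L. Landau and J. F. Perez, J. Stat. Phys. {\bf 20}, 123 (1979).
\bibitem{Yasuda} C. Yasuda {\it et al.}, Phys. Rev. Lett. {\bf 94}, 217201 (2005).
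\bibitem{HM} M. B. Hastings and C. Mudry, Phys. Rev. Lett. {\bf 96}, 027215 (2006).
\end{thebibliography}

\end{document}
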